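\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Every even number up to 3264}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many of the conics tangent to five general real plane curves
of given degrees $d_1,\dots,d_5\ge2$ can be real. We show that:
1) all of them can be real, that is, Chasles's formula is attained over $\R$;
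2) every smaller non-negative integer of the same parity occurs as well.
In particular, the possible numbers of real conics tangent to five general real
conics are exactly $0,2,4,\dots,3264$. The proofs use no computer calculations.
\end{abstract}

\maketitle

\section{A brief history}

In 1848 Steiner asked for the number of conics tangent to five given conics. The
correct answer, $3264$, was found by de Jonqui\`eres and by Chasles \cite{Ch}. The
method of Chasles applies equally well to five curves of arbitrary degrees, see
\cite{FKM} and \cite[\S10.4]{Fu2} for modern accounts.

These are counts of complex conics. In 1984 Fulton \cite[p.~55]{Fu1} asked how many
solutions of an enumerative problem can be real, and in particular how many of the
$3264$. Ronga, Tognoli and Vust \cite{RTV}, and independently Fulton (see \cite{So}),
proved that the maximum is $3264$. They take five thin hyperbolas close to the sides of
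a convex pentagon. Breiding, Sturmfels and Timme \cite{BST} later certified an explicit
example. In the opposite direction, Welschinger \cite{We} showed that at least $32$
solutions are real if the given conics bound disjoint discs. We know of no
determination of the whole set of possible values, and of none of the maximum for
curves of higher degree.

Two related problems have been studied by computer. Breiding, Lindberg, Ong and Sommer
\cite{BLOS} realized every even number up to $136$ as the number of real circles tangent
to three conics. Brazelton \cite{Bz} proved that the possible numbers of real lines on a
general real quintic threefold are the odd numbers from $15$ to $2875$. For the quintic
the discriminant is irreducible and the count changes by $2$ across each wall, so it is
enough to find the two extreme values. This argument is not available for tangent
conics. For instance, when two of the given curves come to touch, all solutions passing
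through the point of contact become multiple at once, and the count can jump by a large
amount.

\section{Basic facts about tangent conics and the problems to be solved}

The number $N_j$ of conics passing through $j$ general points and tangent to $5-j$
general lines is given by
\[
(N_0,N_1,N_2,N_3,N_4,N_5)=(1,2,4,4,2,1).
\]
For five pairs $(a_i,b_i)$ of non-negative integers, which we call \emph{types}, put
\begin{equation}\label{eq:Phi}
\Phi\bigl((a_1,b_1),\dots,(a_5,b_5)\bigr)
=\sum_{S\subset\{1,\dots,5\}}N_{|S|}\prod_{i\in S}a_i\prod_{i\notin S}b_i .
\end{equation}
Let $C_1,\dots,C_5$ be general complex plane curves of degrees
$\mathbf d=(d_1,\dots,d_5)$. Chasles's formula says that the number $N(\mathbf d)$ of
nonsingular conics tangent to all of them is the value of $\Phi$ at the types
$(d_i(d_i-1),d_i)$. Each of these conics touches each $C_i$ at exactly one point
\cite{FKM}. Since all $d_i(d_i-1)$ are even, $N(\mathbf d)\equiv d_1\cdots d_5\pmod 2$.

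\begin{definition}
An integer $k$ \emph{occurs} for $\mathbf d$ if there is a non-empty Euclidean open set
of quintuples of real curves of degrees $\mathbf d$ for which exactly $k$ of the
$N(\mathbf d)$ tangent conics are real.
\end{definition}

\begin{problem}\label{pr:max}
For given $\mathbf d$, what is the largest integer that occurs?
\end{problem}

\begin{problem}\label{pr:all}
For given $\mathbf d$, and in particular for five conics, which integers occur?
\end{problem}

Non-real solutions come in conjugate pairs, so an integer that occurs has the parity of
$N(\mathbf d)$. It turns out that there is no other restriction.

\begin{theorem}\label{th:main}
{\rm(i)} For all $d_1,\dots,d_5\ge1$, the number $N(\mathbf d)$ occurs.

{\rm(ii)} For all $d_1,\dots,d_5\ge2$, an integer $k$ occurs if and only if
$0\le k\le N(\mathbf d)$ and $k\equiv d_1\cdots d_5\pmod2$.
\end{theorem}

\begin{example}
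For five conics we get all even numbers from $0$ to $3264$. For five cubics we get all
odd numbers from $1$ to $168399$.
\end{example}

Part (i) is proved in Section~\ref{sec:max} and part (ii) in
Sections~\ref{sec:large} and \ref{sec:small}. We make no attempt to avoid the large
jumps. A thin conic has two tips, which can be moved independently. One of them travels
around a line and causes the jumps. The other moves along a short segment on which the
count changes in steps of $2$, and there are enough of these steps to fill every jump.

\section{Assorted preliminaries}

\subsection{Contact elements and patterns}
Let $F$ be the threefold of \emph{contact elements}, that is, of pairs consisting of a
point of $\mathbb P^2$ and a line through it. If $Z$ is a point or a line, let
$\widehat Z\subset F$ be the curve of elements having $Z$ as their point or line. If $Z$
is a nonsingular curve, let $\widehat Z$ be the curve of its tangent elements.

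Recall that a \emph{complete conic} $X$ is a nonsingular conic, or a pair of lines with
their common point as vertex, or a double line with two (possibly equal) vertices on it.
In the two degenerate cases $\widehat X$ is the union of the curves $\widehat Z$ over
the lines and vertices $Z$ of $X$. The pairs $(X,\xi)$ with $\xi\in\widehat X$ form a
projective variety.

\begin{definition}
A \emph{pattern} is a finite formal sum $\pi$ of compact real-analytic arcs and circles
in $F(\R)$, together with a finite set of \emph{exceptional} elements. Outside this set
the support is required to be a smooth curve with locally constant multiplicity
$m(\xi)$. We write $\pi^t\to\pi$ if, as $t\to0$,
\begin{itemize}
\item[(a)] all limit points of the supports of the $\pi^t$ lie in the support of $\pi$;
\item[(b)] near each non-exceptional element $\xi$ of $\pi$, the pattern $\pi^t$ is a sum
of $m(\xi)$ arcs without exceptional elements, each tending to the support of $\pi$ in
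the $C^1$ topology.
\end{itemize}
\end{definition}

A real point, a real line, or a real curve $Z$ without real singular points gives a
pattern without exceptional elements, namely the real part of $\widehat Z$. We denote it
by $Z$ again. An arc $A$ of a real line $L$ gives the pattern $\{(p,L):p\in A\}$, also
denoted by $A$. A pattern is \emph{realizable in degree $d$} if it is a limit of the
patterns of real curves of degree $d$. By a diagonal argument, a limit of realizable
patterns is realizable. Multiplying equations by $x^2+y^2+z^2$, we see that a pattern
realizable in degree $d$ is realizable in degree $d+2$.

\begin{definition}
A \emph{solution} for the patterns $\pi_1,\dots,\pi_5$ is a tuple
$(X,\xi_1,\dots,\xi_5)$, where $X$ is a real complete conic and $\xi_i\in\widehat X$ lies
in the support of $\pi_i$. The quintuple of patterns is \emph{regular} if, for every
solution, $X$ is nonsingular, no $\xi_i$ is exceptional, and the solution is
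transversal. The last condition means that the $10$-dimensional manifold of all tuples
with $\xi_i\in\widehat X$, mapped to $F(\R)^5$, is transversal there to the product of
the supports. For a regular quintuple we put
\[
n(\pi_1,\dots,\pi_5)=\sum_{\text{solutions}}m(\xi_1)\cdots m(\xi_5).
\]
\end{definition}

The sum is finite by compactness, and it is additive in each $\pi_i$.

\begin{lemma}\label{lm:stable}
Let $(\pi_1,\dots,\pi_5)$ be regular.
\begin{itemize}
\item[\rm(i)] If $\pi_i^t\to\pi_i$ for all $i$, then for small $t$ the quintuple
$(\pi_1^t,\dots,\pi_5^t)$ is regular and has the same number $n$.
\item[\rm(ii)] If each $\pi_i$ is realizable in degree $d_i$, then
$n(\pi_1,\dots,\pi_5)$ occurs for $\mathbf d$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness and (a), every solution for the $\pi_i^t$ is close to a solution for the
$\pi_i$. Near the latter, (b) and transversality give exactly one solution for each of
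the $m(\xi_1)\cdots m(\xi_5)$ choices of arcs, and this solution is transversal. This
proves (i).

In (ii) we obtain from (i) an open set of quintuples of real curves with the given
number $n$. For a general quintuple, a real tangent conic has a unique contact element
with each curve, which is therefore real. Hence $n$ is the number of real tangent
conics.
\end{proof}

\subsection{Brusotti's theorem and some realizable patterns}
We need the following classical result \cite{Br}, see also \cite{Gu}.

\begin{theorem}[Brusotti]
Let $C$ be a reduced real plane curve all of whose singularities are nodes. Prescribe at
each real node one of its two real smoothings. Then there are nonsingular real curves of
the same degree, arbitrarily close to $C$, which realize all these choices.
\end{theorem}

The thin conics in the next lemma are those of \cite{RTV,So}, except that we allow their
tips to be far apart. The device of smoothing an arrangement so that each node
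contributes two real solutions appears in \cite[\S4]{PRS}, where it produces $d^2$ real
normals through a point.

\begin{lemma}\label{lm:real}
Let $L$ be a real line.
\begin{itemize}
\item[\rm(i)] Let $A\subset L(\R)$ be an arc with endpoints $P\neq P'$, and let $P_*$ be
an interior point of $A$. If $b\ge0$ and $a$ is even with $0\le a\le b(b+3)$, then
\begin{equation}\label{eq:thin}
P+P'+2A+aP_*+bL
\end{equation}
is realizable in degree $b+2$, with exceptional elements $(P,L)$, $(P',L)$, $(P_*,L)$.
\item[\rm(ii)] Take affine coordinates in which $L=\{y=0\}$, and let $\alpha_\sigma$ be
the arc of elements at the origin with slopes in $[-\sigma,\sigma]$, where $\sigma>0$.
Then $L+2\alpha_\sigma$ is realizable in degree $3$. Its exceptional elements are those
at the origin with slopes $0,\pm\sigma$.
\item[\rm(iii)] For $p\in L$, the pattern $ap+bL$, with exceptional element $(p,L)$, is
realizable in degree $d$ for each of the following types $(a,b)$:
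\[
(d(d-1),d);\qquad (2,0)\ \text{ for even } d;\qquad
(2,1)\ \text{ and }\ (0,1)\ \text{ for odd } d\ge3 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L=\{y=0\}$, and let $q(x,z)$ be a binary quadratic form with $A=\{q\ge0\}$.
Consider the conic $y^2=\eps^2q(x,z)$. Over the interior of $A$ it has two branches,
which tend to $L$ with all derivatives as $\eps\to0$. Magnified by the factor
$\eps^{-2}$ about $P$ or $P'$, it tends to a parabola with axis $L$. This parabola takes
every direction other than that of $L$ exactly once, with non-zero curvature. So the
patterns of these conics tend to $P+P'+2A$.

Now take $b$ lines close to $L$ which form a generic arrangement together with $L$, with
all its vertices close to $P_*$. For small $\eps$, the union of these $b$ lines and the
conic is a nodal curve with $\binom b2+2b=b(b+3)/2$ nodes. All of them are real and
close to $P_*$, and at each of them both branches are real and nearly parallel to $L$.

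A smoothing of such a node, suitably magnified, tends to a hyperbola. Its asymptotes are
the tangents to the two branches. These divide the circle of directions into two arcs.
The hyperbola takes each direction in one of the arcs twice and no direction in the
other, and the two smoothings correspond to the two arcs. Here one arc is short, and the
other is almost the whole circle. By Brusotti's theorem we may choose the long arc at
$a/2$ nodes and the short arc at the rest. We let the smoothing parameter tend to zero,
then $\eps$, and finally let the lines tend to $L$ and the vertices to $P_*$. The limit
is \eqref{eq:thin}.

(ii) The real part of the cubic $y(\eps^2+x^2)=\lambda\eps^3$ consists of a graph and an
isolated node at $(0:1:0)$, which we remove by a smoothing. Away from the origin the
graph tends to $L$ as $\eps\to0$. At $x=\eps u$ its slope is $-2\lambda u/(1+u^2)^2$.
For a suitable $\lambda$ this function has range $[-\sigma,\sigma]$, and it takes each
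value other than $0,\pm\sigma$ twice, with non-zero derivative.

(iii) The type $(0,1)$ is given by a line. For the other types, let $P$ and $P'$ tend to
$P_*=p$ in \eqref{eq:thin}. If $A$ shrinks to $p$ and $a=0$, we get the type $(2,b)$. If
$A$ expands to the whole line, $b=d-2$ and $a=b(b+3)$, we get $(d(d-1),d)$.
\end{proof}

\subsection{Points and lines}
Five real points and lines are called \emph{independent} if they are distinct, no three
of the points are collinear, no three of the lines are concurrent, and none of the
points lies on one of the lines. In this subsection we consider complex conics too. The
following facts are classical.

\begin{lemma}\label{lm:elem}
Consider the complete conics passing through $j$ points and tangent to $5-j$ lines,
these five figures being independent.
\begin{itemize}
\item[\rm(i)] Every nonsingular solution is transversal. Moreover, only finitely many
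nonsingular conics have a prescribed contact element with one of the figures and satisfy
three of the other four conditions.
\item[\rm(ii)] A double line can be a solution only in two cases: $j=2$ and the two
points are collinear with a common point of two of the lines; or $j=1$ and the point lies
on a diagonal of the quadrilateral formed by the lines. The dual statement holds for line
pairs.
\item[\rm(iii)] Suppose that there is no degenerate solution. For $j=5$ the solution is
real. For four points $q_1,\dots,q_4$ and a line $M$, both solutions are real if
\[
\prod_iM(q_i)\prod_{i<k<l}\det(q_i,q_k,q_l)>0,
\]
and neither is real otherwise. For three points and two lines $M,M'$, all four solutions
are real if the quadratic form $MM'$ has the same sign at the three points, and none is
real otherwise. The cases $j\le2$ are dual to these.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A first-order deformation of a nonsingular conic $X\cong\mathbb P^1$ is a binary
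quartic. It preserves a point or line condition if and only if it vanishes at the point
of contact. It preserves a contact element if and only if it vanishes there twice. The
points of contact are distinct by independence. So in both situations the quartic has
five zeros and vanishes identically.

(ii) The double line must contain all the given points, so $j\le2$. Each given line must
pass through one of the two vertices, and at most two of them pass through each vertex.

(iii) For $j=4$, let $q_1,q_2,q_3$ be the coordinate points, $q_4=(u,v,w)$ and
$M=\alpha x+\beta y+\gamma z$. The conics through $q_1,q_2,q_3$ tangent to $M$ are
\[
\frac{s^2}{\alpha}\,yz+\frac{t^2}{\beta}\,xz+\frac{(s+t)^2}{\gamma}\,xy=0,
\qquad (s:t)\in\mathbb P^1 .
\]
Passing through $q_4$ is a quadratic equation in $(s:t)$. Its discriminant has the sign
of $-\alpha\beta\gamma\,uvw\,M(q_4)$, which is the stated product.

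For $j=3$, a nonsingular conic tangent to $M$ and $M'$ has an equation $MM'=\ell^2$,
where the complex linear form $\ell$ is unique up to sign. The conic is real if and only
if $\ell$ is real or purely imaginary. The form $\ell$ is determined by its values
$\pm\sqrt{MM'(q_i)}$ at the three points, and the claim follows.
\end{proof}

\subsection{Separating the contacts}

\begin{lemma}\label{lm:sep}
Let $\Gamma$ be a locally closed subvariety of dimension at most $1$ in the space of
nonsingular conics, and let $D$ be a plane curve. The members of $\Gamma$ tangent to a
general line touch it at distinct points, none of which lies on $D$. Dually, the members
passing through a general point have distinct tangents there.
\end{lemma}

\begin{proof}
Let $\Sigma=\{(X,\xi):X\in\Gamma,\ \xi\in\widehat X\}$, and let $S$ be the closure of
its image in $F$. Distinct conics have distinct curves $\widehat X$, so every
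two-dimensional component of $\Sigma$ dominates a surface. The curves $\widehat X$ are
tangent to the standard contact distribution on $F$. This distribution has no integral
surfaces, so it cuts out a line field on a dense open part of each surface in $S$. Only
one integral curve of this field passes through a general point, and it determines $X$.

Therefore the elements of $F$ lying on two of the curves $\widehat X$ are contained in a
curve. The same holds for the elements of the curves $\widehat X$ whose point lies on
$D$. A general fibre of either projection of $F$ misses a given curve.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $\pi_1,\dots,\pi_4$ be realizable and let $Z$ be a real point or line such that
$(\pi_1,\dots,\pi_4,Z)$ is regular. Then there are curves $C_1,\dots,C_4$ of the given
degrees, approximating the $\pi_i$ as closely as we wish, such that distinct solutions
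for $(C_1,\dots,C_4,Z)$ have distinct elements $\xi_5$.
\end{corollary}

\begin{proof}
We may take the $C_i$ general. The conics with two contact elements on $C_i$ form a
family of dimension at most $3$, and tangency to a further general curve lowers the
dimension of a family of nonsingular conics. So the family $\Gamma$ of nonsingular conics
tangent to $C_1,\dots,C_4$ has dimension at most $1$, and only finitely many of its
members have two contact elements on some $C_i$. Now move the four curves by one general
real projective transformation close to the identity. Then $Z$ is general with respect to
$\Gamma$. Thus it avoids the finitely many special members, and Lemma~\ref{lm:sep}
applies.
\end{proof}

\subsection{A configuration near a circle}
Let $(p_i,L_i)$, $i=1,\dots,4$, be real contact elements. A \emph{word} is a tuple
$\omega=(\omega_1,\dots,\omega_4)$ with $\omega_i\in\{p_i,L_i\}$. A real point or line
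$Z$ is \emph{good} if the following holds for each of the $16$ words: the five figures
$(\omega,Z)$ are independent, they have no degenerate solution, and none of their
solutions has one of the $(p_i,L_i)$ as a tangent element. Otherwise $Z$ is \emph{bad}.
A \emph{contact point} of a line $L$ is a point where a solution of some problem
$(\omega,L)$ touches $L$.

The next lemma provides a version of the pentagon of \cite{RTV,So} with some additional
properties.

\begin{lemma}\label{lm:conf}
There exist elements $(p_i,L_i)$, $i=1,\dots,4$, a good line $L$, and a compact segment
$J\subset L$ consisting of good points, with the following properties.
\begin{itemize}
\item[\rm(i)] All solutions of the problems $(\omega,L)$ and $(\omega,P)$, $P\in J$, are
real.
\item[\rm(ii)] For each $\omega$, some solution of $(\omega,L)$ touches $L$ in the
interior of $J$.
\item[\rm(iii)] For each $\omega$, the solutions of $(\omega,L)$ touch $L$ at distinct
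points. Only finitely many points of $L$ are bad, and none of them is a contact point.
\item[\rm(iv)] The point $L\cap L_j$ lies on no other $L_i$ and on no line $p_ip_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be the unit circle, $t_1,\dots,t_5$ general points on it, and $L_1,\dots,L_5$ the
tangents at these points. Consider the $32$ problems obtained by choosing $t_i$ or $L_i$
for each $i$. Their data are independent, and $O$ is a solution of each of them.

These problems have no degenerate solutions. Indeed, each incidence in
Lemma~\ref{lm:elem}(ii) holds for only finitely many positions of one of the $t_j$ when
the other four are fixed. Also, no solution $X\neq O$ has a tangent element $(t_i,L_i)$.
To see this, fix $j\ne i$. By Lemma~\ref{lm:elem}(i), $X$ would belong to a finite set
which does not depend on $t_j$. But a conic other than $O$ passes through $t_j$ or
touches $L_j$ for only finitely many $t_j$.

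All solutions of the $32$ problems are real. For the problems with at most two solutions
this holds because $O$ is real. For the others it follows from
Lemma~\ref{lm:elem}(iii), since $O$ lies on one side of each $L_i$.

Now let $s>0$ be small. For $i\le4$, let $p_i$ be a point of $L_i$ at distance $s$ from
$t_i$. Let $J$ consist of the points of $L_5$ at distance at most $s$ from $t_5$. The
problems $(\omega,L_5)$ and $(\omega,P)$, $P\in J$, are small perturbations of the $32$
problems. So their solutions are real and nonsingular, and those which are not close to
$O$ have no tangent element $(p_i,L_i)$.

Let $X$ be the solution of one of these problems which is close to $O$. If we replace the
given points by their radial projections to $O$, we move them by at most $s^2/2$ and
obtain a problem solved by $O$. By transversality, the distance from $X$ to $O$ is
therefore at most a constant times $s^2$. Hence, up to errors of order $s^2$, the
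following holds. If $X$ is required to touch $L_i$, it does so at $t_i$. If $X$ is
required to pass through $p_i$, its tangent there makes the angle $\arctan s$ with $L_i$.
For small $s$ it follows that no $(p_i,L_i)$ is a tangent element of $X$. Thus $L_5$ and
all points of $J$ are good, and (i) and (ii) hold for $L_5$.

Fix such an $s$. The properties just obtained persist when $L_5$ and $J$ are moved
slightly. By Lemma~\ref{lm:elem}(i),(ii), the bad points of the plane lie on an algebraic
curve $D$. Let $L$ be a general line close to $L_5$. Then (iv) is clear, and (iii)
follows from Lemma~\ref{lm:sep}, applied to the family of nonsingular conics satisfying
$\omega$.
\end{proof}

We fix this configuration from now on. Given types $(a_i,b_i)$, $i\le4$, we put
$\pi_i=a_ip_i+b_iL_i$ and write $n(Z)=n(\pi_1,\dots,\pi_4,Z)$. The \emph{weight}
$w(\omega)$ of a word is the product of the $a_i$ over its points and of the $b_i$ over
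its lines. For every good $Z$ the quintuple $(\pi_1,\dots,\pi_4,Z)$ is regular, and
\begin{equation}\label{eq:sum}
n(Z)=\sum_\omega w(\omega)\,n(\omega,Z).
\end{equation}
Let $\mu$ be the common value of $n(P)$ for $P\in J$, and let $\nu=n(L)$. By
Lemma~\ref{lm:conf}(i),
\begin{equation}\label{eq:munu}
\Phi\bigl((a_1,b_1),\dots,(a_4,b_4),(a,b)\bigr)=a\mu+b\nu .
\end{equation}

\section{On the largest number of real tangent conics}\label{sec:max}

We can now answer Problem~\ref{pr:max}.

\begin{proposition}\label{prop:max}
The number $N(\mathbf d)$ occurs for all $d_1,\dots,d_5\ge1$.
\end{proposition}

\begin{proof}
Take the types $(a_i,b_i)=(d_i(d_i-1),d_i)$. Choose $P\in J$ which is not a contact
point, and put $\pi_5=a_5P+b_5L$. The quintuple $(\pi_1,\dots,\pi_5)$ is regular, and its
number is $N(\mathbf d)$ by \eqref{eq:munu}. It remains to apply
Lemmas~\ref{lm:real}(iii) and \ref{lm:stable}(ii).
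\end{proof}

\section{On the intermediate numbers of real tangent conics}\label{sec:large}

This section contains the main step. Write $\bar d\in\{0,1\}$ for the residue of $d$
modulo $2$.

\begin{proposition}\label{prop:large}
Let all $d_i\ge2$. For $i\le4$, let $(a_i,b_i)$ be either $(d_i(d_i-1),d_i)$ or
$(2,\bar d_i)$. Put $d=d_5$. Then every integer $k\equiv d\nu\pmod2$ with
\[
2\mu+\bar d\,\nu\;\le\; k\;\le\; d(d-1)\mu+d\,\nu
\]
occurs for $\mathbf d$.
\end{proposition}

Note that $a_i\ge b_i$ for these types. Let
$W=\sum_\omega w(\omega)=\prod_{i\le4}(a_i+b_i)$. We begin with two estimates.

\begin{lemma}\label{lm:jump}
In the situation of Proposition~\ref{prop:large},
\begin{itemize}
\item[\rm(i)] $\mu\le\nu$;
\item[\rm(ii)] when $P\in L$ passes through a bad point, $n(P)$ changes by at most $2W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $e_j$ be the total weight of the words containing exactly $j$ points. Then
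\[
\nu-\mu=\sum_{j=0}^4e_j(N_j-N_{j+1})=(e_4-e_0)+2(e_3-e_1).
\]
Clearly $e_4\ge e_0$. Adding the inequality $a_1b_2b_3b_4\le a_1b_2a_3a_4$ and its three
cyclic shifts gives $e_1\le e_3$.

(ii) Lemma~\ref{lm:elem}(iii) tells us how the terms $n(\omega,P)$ in \eqref{eq:sum} can
change.
\begin{itemize}
\item If $\omega$ contains no line, the term is constant.
\item If $\omega$ contains one line, the term changes by at most $2$, and only across
that line or a line $p_ip_k$.
\item If $\omega$ contains two or three lines, the term changes by at most $4$, and only
across one of these lines.
\item If $\omega$ contains four lines, the term changes by at most $2$.
\end{itemize}
If the bad point lies on no $L_j$, then every term changes by at most $2$, and we are
done. If it is the point $L\cap L_j$, then by Lemma~\ref{lm:conf}(iv) only the words
containing $L_j$ contribute. Their total weight is $Wb_j/(a_j+b_j)\le W/2$, and each term
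changes by at most $4$.
\end{proof}

\begin{lemma}\label{lm:fill}
Let $0\le b\le d-2$ with $b\equiv d\pmod2$, and let $a$ be even with
$0\le a\le b(b+3)$. Then each of the numbers
\[
(a+2)\mu+b\nu+2r,\qquad r=0,1,\dots,\nu,
\]
occurs for $\mathbf d$.
\end{lemma}

\begin{proof}
Orient the circle $L(\R)$, and let $[P,P']$ denote the positively oriented arc from $P$
to $P'$. Choose points $u'<u<v<P_*<v'$ in $J$ such that the arcs $[u',u]$ and $[v,v']$
contain no contact point, while $[u,v]$ contains all contact points interior to $J$. By
Lemma~\ref{lm:conf}(ii),
\begin{equation}\label{eq:W}
n([u,v])\ge W .
\end{equation}
Subdivide the long arc $[v',u']$ by points $v'=P_0,P_1,\dots,P_h=u'$ which are good and
are not contact points. By Lemma~\ref{lm:conf}(iii) we can arrange that each arc
$[P_j,P_{j+1}]$ contains at most one point which is bad or a contact point, and no point
is both.

Choose curves $C=(C_1,\dots,C_4)$ close to $\pi_1,\dots,\pi_4$, as in
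Corollary~\ref{cor:sep} with $Z=L$. By Lemma~\ref{lm:stable}(i) and the compactness of
$J$, we may assume that $(C,Z)$ is regular and $n(C,Z)=n(Z)$ for each of the following
$Z$: the line $L$, the points of $J$, the points $P_j$, and the arcs $[u,v]$ and
$[v,P_j]$.

For $P\in[u,v]$ and $0\le j\le h$, consider the pattern
\[
\pi(P,j)=P+P_j+2[P,P_j]+aP_*+bL .
\]
It is realizable in degree $d$ by Lemma~\ref{lm:real}(i). The quintuple $(C,\pi(P,j))$ is
regular unless a solution for $(C,L)$ touches $L$ at $P$. Its number is
\[
K_j+2\,n(C,[P,v]),\qquad\text{where}\quad
K_j=(a+1)\mu+b\nu+n(P_j)+2\,n([v,P_j]).
\]
The solutions for $(C,L)$ touch $L$ at distinct points. So as $P$ moves from $v$ back to
$u$, the number $n(C,[P,v])$ takes every integer value from $0$ to $n([u,v])$. By
Lemma~\ref{lm:stable}(ii), all the numbers
\begin{equation}\label{eq:run}
K_j,\quad K_j+2,\quad\dots,\quad K_j+2\,n([u,v])
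\end{equation}
occur.

It remains to see that these runs leave no gaps. All $K_j$ have the same parity, because
$n(P_j)\equiv\mu\pmod2$. Moreover,
\[
K_{j+1}-K_j=\bigl(n(P_{j+1})-n(P_j)\bigr)+2\,n([P_j,P_{j+1}])\le 2W .
\]
Indeed, if $[P_j,P_{j+1}]$ contains a bad point, the second summand vanishes and
Lemma~\ref{lm:jump}(ii) applies. Otherwise the first summand vanishes, and by
Lemma~\ref{lm:conf}(iii) each word contributes at most one solution to the second.

In view of \eqref{eq:W}, the runs \eqref{eq:run} therefore cover all integers of the right
parity from $K_0$ to $K_h+2n([u,v])$. Finally, $K_0=(a+2)\mu+b\nu$ and
$K_h+2n([u,v])=(a+2)\mu+(b+2)\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Fix $b$. Increasing $a$ by $2$ shifts the range in Lemma~\ref{lm:fill} by $2\mu$, which
is at most its length $2\nu$. So all integers $k\equiv d\nu\pmod 2$ with
\[
2\mu+b\nu\le k\le\bigl(b(b+3)+2\bigr)\mu+(b+2)\nu
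\]
occur. This range contains the lower end $2\mu+(b+2)\nu$ of the range for $b+2$. Now let
$b=\bar d,\bar d+2,\dots,d-2$, and note that $(d-2)(d+1)+2=d(d-1)$.
\end{proof}

\begin{example}
For five conics, change the types from $(2,2)$ to $(2,0)$ one at a time.
Proposition~\ref{prop:large} gives the even numbers in the intervals
\[
[1632,3264],\quad[736,1632],\quad[288,736],\quad[96,288],\quad[32,96].
\]
In the first step $W=256$, so each run \eqref{eq:run} has length at least $512$.
\end{example}

\section{On the smallest numbers of real tangent conics}\label{sec:small}

We first treat the case where one of the degrees is odd.

\begin{proposition}\label{prop:odd}
Let all $d_i\ge 2$, and let $d_5$ be odd.
\begin{itemize}
\item[\rm(i)] For any types $(a_i,b_i)$, $i\le4$, listed in Lemma~\ref{lm:real}(iii), the
numbers $\nu,\nu+2,\dots,\nu+2\mu$ occur for $\mathbf d$.
\item[\rm(ii)] If exactly $e\ge1$ of the degrees are even, then all even numbers from $0$
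to $2^eN_e$ occur for $\mathbf d$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P\in J$, and let $M$ be a real line through $P$. Suppose that
$(\pi_1,\dots,\pi_4,M)$ is regular and has no solution touching $M$ at $P$. Choose curves
$C=(C_1,\dots,C_4)$ close to the $\pi_i$, as in Corollary~\ref{cor:sep} with $Z=P$. The
$\mu$ solutions for $(C,P)$ have distinct tangents at $P$, all different from $M$. Take
affine coordinates with origin $P$ and $M=\{y=0\}$ in which the slopes of these tangents
are finite and have distinct absolute values. The pattern $M+2\alpha_\sigma$ of
Lemma~\ref{lm:real}(ii) is realizable in degree $d_5$. As $\sigma$ grows, the tangents
enter $\alpha_\sigma$ one at a time. Hence the numbers
\begin{equation}\label{eq:bump}
n(M),\quad n(M)+2,\quad\dots,\quad n(M)+2\mu
\end{equation}
occur. Taking $M=L$, with $P$ not a contact point, proves (i).

For (ii), let $d_1,\dots,d_e$ be the even degrees. Take the type $(2,0)$ for $i\le e$ and
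the type $(0,1)$ for $e<i\le4$. Only one word $\omega$ has non-zero weight, and
$\mu=2^eN_{e+1}$. Rotate a line $M$ about a general point of $J$ until it passes over
$p_1$. At that moment $M(p_1)$ changes sign, while the other factors in the criteria of
Lemma~\ref{lm:elem}(iii) for the problem $(\omega,M)$ do not vanish. Since $1\le e\le4$,
this problem has no real solution on at least one of the two sides. So there is an open
set of lines $M$ meeting $J$ with $n(M)=0$. For a general such line, \eqref{eq:bump}
gives all even numbers up to $2^{e+1}N_{e+1}$, and $2N_{e+1}\ge N_e$.
\end{proof}

When all degrees are even, the numbers below $32$ require a different construction. We
start with a single fold and split it into sixteen.

\begin{lemma}\label{lm:fold}
There exist four real points $q_1,\dots,q_4$, no three collinear, and an ellipse $Q$
missing them, with the following property. Let $f,g$ be a suitable real basis of the
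pencil of conics through the $q_i$. Restrict $f$ and $g$ to $Q(\R)$, with angular
parameter $\theta$, and put $G=gf'-fg'$. Then $G\ge0$, the function $G$ has a single zero
$\theta_0$, we have $G''(\theta_0)>0$, and the member $X_0$ of the pencil through
$z=Q(\theta_0)$ is nonsingular.
\end{lemma}

\begin{proof}
Put $f=y-x^2$ and $g=x(1-\delta y)$. For $\delta>0$ these conics meet in four distinct
real points of the nonsingular conic $f=0$. Let $Q$ be given by $x=c+\cos\theta$,
$y=\eps\sin\theta$, where $0<c<1$. For $\delta=0$ we get
\[
G=(1+c\cos\theta)\bigl(\eps-H_c(\theta)\bigr),\qquad
H_c(\theta)=-\frac{\sin\theta\,(c+\cos\theta)^2}{1+c\cos\theta}.
\]
The function $H_0$ attains its maximum at exactly two points, both non-degenerate, namely
where $\sin\theta=-1/\sqrt3$. At these points the derivative of $\log H_c$ with respect to
$c$, at $c=0$, equals $2/\cos\theta-\cos\theta$. Its two values are non-zero and
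opposite. So for small $c>0$ the function $H_c$ attains its maximum $\eps_0>0$ at a
single, non-degenerate point.

Thus $G$ has the required properties for $\delta=0$ and $\eps=\eps_0$. Since
$\partial G/\partial\eps>0$, the same is true for small $\delta>0$ and a suitable $\eps$
close to $\eps_0$. Finally, $x\ne0$ at the point in question. So $X_0$ is close to a
parabola $y=x^2+mx$ and is nonsingular.
\end{proof}

\begin{proposition}\label{prop:even}
If all $d_i$ are even, then the numbers $0,2,\dots,32$ occur for $\mathbf d$.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lm:fold}. The zeros of $G$ are the points where
$\widehat Q$ has a real element in common with $\widehat X$ for a member $X$ of the
pencil, singular or not. A simple zero belonging to a nonsingular member gives a
transversal solution.

Through each $q_i$ draw a real line $M_i$ transversal to $X_0$. Move $q_i$ along $M_i$,
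with a coordinate $s_i$ vanishing at the initial position, and let the basis $f,g$ vary
analytically. Then $\gamma(s)=\min_\theta G$ is analytic near $s=0$. The function $G$ has
no zeros if $\gamma>0$, and it has exactly two zeros, both simple, if $\gamma<0$.

We claim that $\partial\gamma/\partial s_i\ne0$ at $s=0$. This derivative equals
$\partial G(\theta_0)/\partial s_i$. Now $G(\theta_0)$ is the derivative along $Q$, at
$z$, of the member $g(z)f-f(z)g$ of the pencil. The variation of this member with respect
to $s_i$ restricts to a binary quartic on $X_0$. The quartic vanishes at $z$ and at the
three fixed base points, but not at $q_i$. So its zero at $z$ is simple. As $Q$ and $X_0$
have the same tangent at $z$, the claim follows. After rescaling the coordinates we have
\[
\gamma(s)=s_1+s_2+s_3+s_4+O(|s|^2).
\]

Let $r\in\{0,1,\dots,16\}$, put $\tau=r-\frac12$, and let $\eta>0$ be small. Define
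segments $A_i\subset M_i$ by
\[
-\tau\eta\le s_1\le(1-\tau)\eta,\qquad 0\le s_i\le2^{i-1}\eta\quad(i=2,3,4).
\]
At the $16$ choices of endpoints, $\gamma$ takes the values $(j-\tau)\eta+O(\eta^2)$,
$j=0,\dots,15$. Exactly $r$ of them are negative.

For $i\le 4$ let $\rho_i$ be the pattern $2A_i$ plus the two endpoints of $A_i$, and let
$\rho_5=Q$. These patterns are realizable in all even degrees by
Lemma~\ref{lm:real}(i). As $\eta\to0$, every limit of solutions is a member of the
original pencil sharing a real contact element with $Q$, so it is $X_0$. For small $\eta$
all solutions are therefore nonsingular and transversal to the segments $A_i$. So they
pass through an endpoint of each $A_i$. Consequently $(\rho_1,\dots,\rho_5)$ is regular
and its number is $2r$. Lemma~\ref{lm:stable}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) is Proposition~\ref{prop:max}. In (ii) we have to show that every $k$ of the
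right parity with $0\le k\le N(\mathbf d)$ occurs. The function $\Phi$ is symmetric in the
five types, so any of the five curves may play the role of the fifth.

Start with the types $(d_i(d_i-1),d_i)$, for which $\Phi=N(\mathbf d)$. Replace them one
at a time by $(2,\bar d_i)$. By \eqref{eq:munu} and Proposition~\ref{prop:large}, all
integers of the right parity between two consecutive values of $\Phi$ occur. Next replace
the types $(2,1)$ one at a time by $(0,1)$. By Proposition~\ref{prop:odd}(i), the same is
true for these steps.

We end at $\Phi=2^eN_e$, where $e$ is the number of even degrees. If $e=0$, this value is
$1$ and we are done. If $1\le e\le4$, the remaining numbers are provided by
Proposition~\ref{prop:odd}(ii). If $e=5$, the value is $32$, and they are provided by
Proposition~\ref{prop:even}.
\end{proof}

\section{Some remaining questions}

\noindent{\bf 1.} Both parts of Lemma~\ref{lm:jump} use the inequalities $a_i\ge b_i$,
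which fail for a line. For this reason Theorem~\ref{th:main}(ii) excludes the degree $1$.

\begin{problem}
Which numbers occur when some of the five curves are lines?
\end{problem}

\noindent{\bf 2.} Our curves intersect each other in most of the constructions. For five
conics bounding disjoint discs, the numbers below $32$ are excluded by \cite{We}.

\begin{problem}
Which numbers of real tangent conics are possible for five conics bounding disjoint
discs?
\end{problem}

\noindent{\bf 3.} For two close relatives of Steiner's problem even the maximum is
unknown. Of the $184$ circles tangent to three conics, $160$ can be real \cite{LLXY}. It
is conjectured in \cite{BFS} that all $666841088$ quadric surfaces tangent to nine
quadrics can be real. The results above do not decide either question.

\begin{thebibliography}{LLXY}

\bibitem[Bz]{Bz} T.~Brazelton, \emph{Lines on real quintic threefolds},
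arXiv:2612.35222.

\bibitem[BLOS]{BLOS} P.~Breiding, J.~Lindberg, W.~J.~G.~Ong and L.~Sommer, \emph{Real
circles tangent to 3 conics}, arXiv:2211.06876.

\bibitem[BST]{BST} P.~Breiding, B.~Sturmfels and S.~Timme, \emph{3264 conics in a
second}, Notices Amer. Math. Soc. \textbf{67} (2020), 30--37.

\bibitem[Br]{Br} L.~Brusotti, \emph{Sulla ``piccola variazione'' di una curva piana
algebrica reale}, Rend. Accad. Lincei (5) \textbf{30} (1921), 375--379.

\bibitem[BFS]{BFS} T.~Brysiewicz, C.~Fevola and B.~Sturmfels, \emph{Tangent quadrics in
real 3-space}, arXiv:2010.10879.

\bibitem[Ch]{Ch} M.~Chasles, \emph{Construction des coniques qui satisfont \`a cinq
conditions}, C. R. Acad. Sci. Paris \textbf{58} (1864), 297--308.

\bibitem[Fu1]{Fu1} W.~Fulton, \emph{Introduction to intersection theory in algebraic
geometry}, CBMS Regional Conf. Ser. in Math. 54, Amer. Math. Soc., 1984.

\bibitem[Fu2]{Fu2} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

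\bibitem[FKM]{FKM} W.~Fulton, S.~Kleiman and R.~MacPherson, \emph{About the enumeration
of contacts}, Lecture Notes in Math. 997, Springer, 1983, 156--196.

\bibitem[Gu]{Gu} D.~A.~Gudkov, \emph{The topology of real projective algebraic
varieties}, Uspehi Mat. Nauk \textbf{29} (1974), no.~4, 3--79.

\bibitem[LLXY]{LLXY} H.~Liu, T.~Liu, G.~Xu and F.~Yang, \emph{Two-flag degenerations and
real circles tangent to three conics}, arXiv:2609.26285.

\bibitem[PRS]{PRS} R.~Piene, C.~Riener and B.~Shapiro, \emph{Return of the plane
evolute}, arXiv:2110.11691.

\bibitem[RTV]{RTV} F.~Ronga, A.~Tognoli and T.~Vust, \emph{The number of conics tangent
to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997),
391--421.

\bibitem[So]{So} F.~Sottile, \emph{Enumerative geometry for real varieties}, Proc.
Sympos. Pure Math. 62, Part 1, Amer. Math. Soc., 1997, 435--447.

\bibitem[We]{We} J.-Y.~Welschinger, \emph{Towards relative invariants of real symplectic
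four-manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 1157--1182.

\end{thebibliography}

\end{document}
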